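\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}

\title{Deterministic Incremental APSP by Projecting Each Edge Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Forster, Nazari, and Probst Gutenberg
that distances in a weighted undirected graph can be maintained
deterministically under edge insertions with polylogarithmic stretch,
polylogarithmic amortized update time, and query time $O(\log\log n)$.

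Our data structure applies one reduction $O(\log\log n)$ times as a black box.
The reduction passes each edge to the next level at most once. This removes the
multi-level projections, the dynamic trees, and the analysis across levels from
the original proof, and it slightly lowers the total update time.
\end{abstract}

\section{Introduction}

An incremental distance oracle receives the edges of a graph one at a time and
must be ready, after each of them, to estimate the distance between any two
vertices. Deterministic oracles are especially useful, because an algorithm
that calls them may choose its next edge depending on earlier answers. A recent
example is the online spanner in~\cite{GKPZZ26}, which runs the greedy spanner
algorithm on top of such an oracle.

Forster, Nazari, and Probst Gutenberg~\cite{FNP23} showed that in undirected
graphs the stretch and the amortized update time can both be polylogarithmic.
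They maintain the hierarchy of vertex sparsifiers of Andoni, Stein, and
Zhong~\cite{ASZ20}, which has $O(\log\log n)$ levels. The difficulty is the
recourse: if each edge of one level causes logarithmically many insertions on
the next, then the overhead at the top is more than polylogarithmic. Their
solution lets edges skip levels. It needs a second, lazily updated family of
pivots, dynamic trees to maintain that family, further edges to reconcile the
two families, and a stretch analysis that traces edges back to the level where
they originated.

\paragraph{Our Result.}
We show that the blow-up can be avoided inside a single level, by projecting
each edge once and at the right moment. The levels can then be maintained and
analyzed separately.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected $n$-vertex graph with real edge weights in $[1,W]$ that
undergoes edge insertions, and let $m$ be its final number of edges. There is a
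deterministic data structure with total update time
$O(m\log\log n+n\log^6(nW))$ that, given vertices $u,v$, returns in worst-case
time $O(\log\log n)$ an estimate $\widetilde{\dist}(u,v)$ with
\[
 \dist_G(u,v)\le\widetilde{\dist}(u,v)\le O(\log^{32}n)\cdot\dist_G(u,v).
\]
\end{theorem}

This implies the main theorem of~\cite{FNP23}, where the total update time is
$O(m\log n\log\log n+n\log^6(nW)\log\log n)$. The only outside tools in the
proof are Dijkstra's algorithm and static dictionaries. We have not optimized
the exponent in the stretch.

\paragraph{Prior Work.}
To our knowledge, the proof in~\cite{FNP23} is the only earlier proof of their
theorem. Other deterministic oracles are known for insertions~\cite{CGHPS20},
for deletions~\cite{Chu21,BGS21}, and for both kinds of
updates~\cite{CZ23,KMP24,HLS24,KMZ25}, but their update time bounds are larger
than polylogarithmic. This includes the simplified fully dynamic oracle of
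Kyng, Meierhans, and Z\"ocklein~\cite{KMZ25}, whose stretch and update time are
$m^{o(1)}$.

Much of our construction is inherited. Balls and pivots go back to Thorup and
Zwick~\cite{TZ05}. The static sparsifier, the way a path is cut into segments,
and the query procedure are due to~\cite{ASZ20}. From~\cite{FNP23} we take the
edges between successive pivots of a vertex, the maintenance of balls by
repeated truncated searches over the lightest edges, and the growth rate of the
ball sizes. We select pivots by the standard greedy packing of disjoint balls,
variants of which appear in~\cite{HKN16,FNP23}. What is new is the rule for
when to project an edge, and the one-level analysis that it makes possible.

\section{Overview}

\paragraph{Review of the static construction.}
Fix a graph $H$ and a size parameter $b$. In~\cite{ASZ20}, every vertex $v$
knows a ball $B(v)$ of about $b$ nearest vertices, whose radius we call $r(v)$.
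It also has a pivot $p(v)$ at distance $O(r(v))$. Only about a $1/b$ fraction of
the vertices are pivots, and they are the vertices of a sparsifier $H'$ with
two kinds of edges. For each $u\in B(v)$ there is a \emph{ball edge}
$\{p(v),p(u)\}$ of weight $O(r(v))$. For each edge $\{x,y\}$ of weight $w$ there
is a \emph{projected edge} $\{p(x),p(y)\}$ of weight $O(r(x)+w+r(y))$.

A shortest path of $H$ can be imitated in $H'$ at a constant-factor loss, by
alternately crossing a ball and taking the edge that leaves it. A query is
either answered inside a ball or passed on to the two pivots. Repeating the
construction with doubly exponentially growing $b$ exhausts the graph after
$O(\log\log n)$ levels.

\paragraph{The challenge under insertions.}
Insertions make the radii shrink. If we round them to powers of two, a vertex
needs a new pivot only $O(\log(nW))$ times. Renewing its ball edges is
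affordable, because their number depends only on $b$ and the number of
vertices. Renewing its projected edges is not, since this multiplies the number
of edges by $O(\log(nW))$ on every level.

\paragraph{Projecting each edge once.}
Consider an edge $\{x,y\}$ of weight $w$. As long as $w<r(x)$, the vertex $y$
lies in $B(x)$. A ball edge then already joins $p(x)$ and $p(y)$, so no
projection is needed. As soon as $w\ge r(x)$, both radii are $O(w)$, so the
projection has weight $O(w)$, and no later projection could be better by more
than a constant factor. We therefore project the edge at that moment and never
again.

The pivots of $x$ and $y$ may still move afterwards. However, we join
successive pivots of a vertex by an edge whose weight is proportional to the
radius, and the radius at least halves with every move. All later moves
together thus cost $O(w)$. The number of edges now grows only additively from
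one level to the next.

\section{Preliminaries}

\paragraph{Basic Notation.}
Graphs may have parallel edges, and loops are discarded. We write $\dist_H$ for
the distance in $H$, which is $\infty$ between different components. An
\emph{incremental} graph starts without edges and receives them one at a time,
so its distances never increase. A \emph{stage} is the processing of one
insertion, and a superscript $(t)$ denotes a value at the end of stage $t$.
Logarithms are binary. We assume that $n\ge3$ and that $n$ and $W$ are known.

\paragraph{Model.}
We use a word RAM that can also add and compare weights in constant time. As
in~\cite{FNP23}, we round weights up to powers of two, and we charge constant
time for rounding an input weight.\footnote{The bound of~\cite{FNP23} is met
without this convention as well. Let $\lambda=O(\log 2W)$ be the number of
possible rounded weights. Binary search takes $O(\log\lambda)$ time, which is
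$O(\log n)$ if $\lambda\le n$. If $\lambda>n$, keep the smallest rounded weight
of each vertex pair in a table, and discard with one comparison every edge that
would not lower its entry. At most $n^2\lambda\le n\lambda^2$ edges remain to be
rounded. In both cases the total update time is $O(m\log n+n\log^6(nW))$.}
Powers of two are stored together with their exponents.

\paragraph{Tools.}
With Fibonacci heaps~\cite{FT87}, a run of Dijkstra's algorithm that settles $s$
vertices and scans $a$ arcs takes $O(a+s\log(a+2))$ time. A \emph{dictionary} for
$s$ one-word keys with attached data, supporting lookups in worst-case constant
time, can be built deterministically in $O(s\log(s+1))$ time~\cite{HMP01}. (The
construction uses multiplication and constants that depend only on the word
length.)

\section{Full Algorithm and Analysis}

We first define the sparsifier of one level and bound its stretch. We then
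maintain it, stack the levels, and answer queries.

\subsection{A Distance-Preserving Vertex Sparsifier}\label{sec:sparsifier}

Let $H$ be an incremental graph with $N$ vertices and, in the end, $M$ edges,
whose weights are powers of two in $[1,U]$. Let $b$ and $L$ be positive integers
with
\begin{equation}\label{eq:pre}
 b\ge L\qquad\text{and}\qquad bU<2^L .
\end{equation}
For a vertex $v$, let $R(v)$ be the smallest $\rho$ such that more than $b$
vertices, $v$ included, are within distance $\rho$ of $v$. The \emph{radius}
$r(v)$ is the power of two with $r(v)\le R(v)<2r(v)$. If the component of $v$
has at most $b$ vertices, we set $R(v)=r(v)=\infty$. The \emph{ball} of $v$ is
\[
 B(v)=\{u:\dist_H(v,u)<r(v)\}.
\]

\begin{fact}\label{fact:radii}
The following hold for all vertices.
\begin{enumerate}[label=(\roman*),nosep]
\item $R(u)\le R(v)+\dist_H(u,v)$.
\item $r(v)$ never increases, and its finite values are among the $L$
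 \emph{scales} $1,2,4,\dots,2^{L-1}$.
\item $v\in B(v)$ and $|B(v)|\le b$. While $r(v)$ stays the same, $B(v)$ can only
 grow.
\item If $\ell$ is a power of two, $r(x)\le\ell$, and $\dist_H(x,y)\le\ell$, then
 $r(y)\le2\ell$.
\end{enumerate}
\end{fact}
\begin{proof}
Item (i) follows from the triangle inequality. A finite $R(v)$ lies in $[1,bU]$,
because $v$ then reaches $b+1$ vertices by paths of at most $b$ edges. Since
distances never increase and $r(v)\le R(v)$, this gives (ii) and (iii). In (iv),
the power of two $r(y)$ is at most $R(y)\le R(x)+\ell<3\ell$.
\end{proof}

\begin{definition}[Vertex Sparsifier]\label{def:sparsifier}
Every vertex $v$ of finite radius has a \emph{pivot} $p(v)\in V(H)$ with
\[
 \dist_H(v,p(v))\le4r(v).
\]
The pivot is chosen anew exactly in the stages in which $r(v)$ changes. For
$x,y,\ell$ as in Fact~\ref{fact:radii}(iv), to \emph{link $x$ and $y$ at length
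$\ell$} means to insert an edge $\{p(x),p(y)\}$ of weight $16\ell$ into $H'$. The
incremental graph $H'$ has a vertex for each vertex of $H$ that ever serves as a
pivot. At the end of each stage, once all radii, balls, and pivots are up to
date, it receives the following edges.
\begin{enumerate}
\item \emph{Pivot edges.} If $r(v)$ has dropped from a finite value $\rho$, join
 the old and the new pivot of $v$ by an edge of weight $8\rho$.
\item \emph{Ball edges.} If $r(v)$ or the set $B(v)$ has changed and $r(v)$ is
 finite, link $v$ and each $u\in B(v)$ at length $r(v)$.
\item \emph{Projected edges.} If an edge $\{x,y\}$ of $H$ of weight $w$ satisfies
 $\min\{r(x),r(y)\}\le w$ for the first time, link its endpoints at length $w$.
\end{enumerate}
\end{definition}

The next claim says that a link never has to be renewed.

\begin{claim}\label{clm:link}
If $x$ and $y$ are linked at length $\ell$ in stage $t$, then from the end of that
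stage on, their current pivots satisfy $\dist_{H'}(p(x),p(y))\le64\ell$.
\end{claim}
\begin{proof}
For $z\in\{x,y\}$, the pivot edges lead from $p^{(t)}(z)$ to $p(z)$. Their weights
are $8\rho$ for distinct powers of two $\rho\le r^{(t)}(z)$, so they sum to at most
$16r^{(t)}(z)$. We have $r^{(t)}(x)\le\ell$ and $r^{(t)}(y)\le2\ell$. Together with
the edge of the link, we obtain a walk of length at most $16\ell+16\ell+32\ell$.
\end{proof}

\begin{theorem}\label{thm:stretch}
At the end of each stage, $\dist_H(c,c')\le\dist_{H'}(c,c')$ for all
$c,c'\in V(H')$. Moreover, if $u$ and $v$ are connected in $H$ and $r(v)$ is
finite, then
\[
 \dist_{H'}(p(u),p(v))\le192\dist_H(u,v)+64R(v).
\]
\end{theorem}
\begin{proof}
When a pivot edge is inserted, its endpoints are at distance at most
$4\rho+2\rho\le8\rho$ in $H$. When a link is inserted, its endpoints are at
distance at most $4r(x)+\ell+4r(y)\le13\ell\le16\ell$. Distances in $H$ never
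increase, so the first inequality follows.

For the second, note that all vertices in the component of $v$ have finite radius
and hence a pivot. We claim that for all $x,y$ in this component,
\begin{align}
 \dist_{H'}(p(x),p(y))&\le64\,r(x)
   &&\text{if $y\in B(x)$,}\label{eq:ball}\\
 \dist_{H'}(p(x),p(y))&\le64\max\{w,r(x)\}
   &&\text{if $\{x,y\}$ is an edge of weight $w$.}\label{eq:edge}
\end{align}
In \eqref{eq:ball}, the two vertices were linked at length $r(x)$ in the last stage
in which $r(x)$ or $B(x)$ changed, so Claim~\ref{clm:link} applies. In
\eqref{eq:edge}, if $w<r(x)$, then $y\in B(x)$ and we use \eqref{eq:ball}.
Otherwise the edge has already been projected, and Claim~\ref{clm:link} applies
with $\ell=w$.

Now fix $v$ and use induction on $\dist_H(u,v)$. If $v\in B(u)$, then
\eqref{eq:ball} and Fact~\ref{fact:radii}(i) give the bound
$64r(u)\le64\dist_H(u,v)+64R(v)$. Otherwise, let $y$ be the first vertex outside
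$B(u)$ on a shortest path from $u$ to $v$, let $x\in B(u)$ be its predecessor, and
put $s=\dist_H(u,y)$. Then $r(u)\le s$, the edge $\{x,y\}$ on the path has weight
at most $s$, and $r(x)\le2r(u)\le2s$ by Fact~\ref{fact:radii}(iv). By
\eqref{eq:ball} and \eqref{eq:edge},
\[
 \dist_{H'}(p(u),p(y))\le\dist_{H'}(p(u),p(x))+\dist_{H'}(p(x),p(y))
 \le64s+128s=192s .
\]
Since $\dist_H(y,v)=\dist_H(u,v)-s$, the induction hypothesis for $y$ completes the
proof.
\end{proof}

\subsection{An Algorithm for Maintaining the Hierarchy}

We keep the setting of Section~\ref{sec:sparsifier} and first deal with one level.

\begin{theorem}\label{thm:level}
The radii, the pivots, and the graph $H'$ can be maintained deterministically in
total time $O(M+Nb^4L^2)$, together with a dictionary for each ball $B(v)$ that
maps $u\in B(v)$ to $\dist_H(v,u)$. The graph $H'$ has at most $NL/b$ vertices and
at most $M+2Nb^2L$ edges, and its weights are powers of two in $[1,16bU]$.
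\end{theorem}

The next three paragraphs prove this theorem.

\paragraph{Maintaining Balls.}
Each vertex $x$ has $b$ \emph{slots}. A slot is either empty, with weight
$\infty$, or it holds a neighbor of $x$ and the weight of an edge to that neighbor.
When an edge $\{x,y\}$ of weight $w$ arrives, $x$ looks at the slot that holds $y$,
or at a heaviest slot if none holds $y$. If the weight of this slot exceeds $w$, it
is overwritten with $(y,w)$. The vertex $y$ does the same. Slot weights only
decrease, so each slot is overwritten at most $L$ times. For every edge $\{x,y\}$
of weight $w$, the following invariant holds:
\begin{equation}\label{eq:slots}
 \text{$x$ holds $y$ with weight at most $w$, or all slots of $x$ have weight at
 most $w$.}
\end{equation}
Indeed, it holds after the edge has arrived, and $y$ can be evicted only from a
heaviest slot. Let $A$ be the directed graph with an arc from $x$ to each neighbor
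that it holds, weighted as in the slot. Clearly $\dist_A\ge\dist_H$.

\begin{claim}\label{clm:slots}
Let $\tau\le\infty$. If at most $b$ vertices $z$ have $\dist_A(v,z)<\tau$, then
$\dist_A(v,z)=\dist_H(v,z)$ for all $z$ with $\dist_H(v,z)<\tau$.
\end{claim}
\begin{proof}
Let $z$ be a counterexample closest to $v$ in $H$, and let $\{x,z\}$, of weight $w$,
be the last edge of a shortest path from $v$ to $z$. Then
$\dist_A(v,x)+w=\dist_H(v,z)<\dist_A(v,z)$, so $x$ does not hold $z$ with weight at
most $w$. By \eqref{eq:slots}, $x$ holds $b$ distinct neighbors with weight at most
$w$. These and $x$ are $b+1$ vertices at distance less than $\tau$ from $v$ in $A$,
a contradiction.
\end{proof}

Initially $r(v)=\infty$ and $B(v)=\{v\}$. To \emph{refresh} $v$, we run Dijkstra's
algorithm from $v$ in $A$ until $b+1$ vertices are settled or no vertex is left. Let
$S(v)$ be the set of settled vertices, and let $\tau$ be the distance of the
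$(b+1)$-st one, or $\infty$ if there is none. Then $R(v)\le\tau$. By
Claim~\ref{clm:slots}, the vertices at distance less than $\tau$ from $v$ are the same
in $A$ and in $H$, with the same distances. Hence $R(v)=\tau$, and the search yields
$r(v)$ and $B(v)$ with exact distances. The search, the rounding of $R(v)$ in $O(L)$
steps, and the construction of the dictionary take $O(b^2)$ time.

\begin{lemma}\label{lem:balls}
It suffices to refresh $v$ in those stages in which a slot of a vertex in its previous
ball is overwritten. This maintains all radii and balls in total time $O(M+Nb^4L^2)$.
\end{lemma}
\begin{proof}
Suppose that no such slot is overwritten, and let $\tau$ be the previous radius of $v$.
In the previous graph $A$, the paths from $v$ of length less than $\tau$ stay inside
$B(v)$, and the arcs out of these vertices have not changed. So the paths from $v$ of
length less than $\tau$ are the same before and after the stage, and they reach at most
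$b$ vertices. By Claim~\ref{clm:slots}, applied before and after the stage, the vertices
at distance less than $\tau$ from $v$ in $H$ and their distances are unchanged. In
particular $R(v)\ge\tau$ still holds, so $r(v)=\tau$ and nothing needs to be updated.

While $r(v)$ has a fixed value, at most $b$ vertices ever belong to $B(v)$, by
Fact~\ref{fact:radii}(iii). Their slots are overwritten at most $b\cdot bL$ times. As
$r(v)$ takes at most $L+1$ values, $v$ is refreshed $O(b^2L^2)$ times. All refreshes
together therefore take $O(Nb^4L^2)$ time.

To find the vertices to refresh, each $x$ keeps a doubly linked list of all $v$ with
$x\in B(v)$. A refresh updates these lists in $O(b)$ time. Each $x$ also keeps a
dictionary of the neighbors it holds and a pointer to a heaviest slot. We rebuild both in
$O(b^2)$ time after each of its at most $bL$ overwrites. An insertion that overwrites no
slot then takes constant time.
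\end{proof}

\paragraph{Maintaining Pivots.}
If $r(v)$ changes, then $v$ has just been refreshed, and $S(v)$ consists of $b+1$ vertices
within distance $R(v)<2r(v)$ of $v$. We call Algorithm~\ref{alg:pivot} for these vertices
$v$, one after another. An $N\times L$ table records who has claimed each vertex at each
scale, so a call takes $O(b)$ time.

\begin{algorithm}[ht]
\DontPrintSemicolon
\eIf{some $u\in S(v)$ has been claimed at scale $r(v)$, say by $c$}{
  $p(v)\gets c$.\;
}{
  $v$ claims all vertices of $S(v)$ at scale $r(v)$, and $p(v)\gets v$.\;
}
\caption{$\textsc{ChoosePivot}(v)$}\label{alg:pivot}
\end{algorithm}

A vertex claimed at scale $\rho$ stays within distance $2\rho$ of the vertex that claimed
it. Hence $\dist_H(v,p(v))\le4r(v)$, as Definition~\ref{def:sparsifier} requires. Every
pivot has claimed a set of $b+1$ vertices, and the sets claimed at one scale are disjoint.
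So there are at most $NL/b$ pivots in total. We create $H'$ with $\lfloor NL/b\rfloor$
isolated vertices and assign these to the pivots in order of appearance.

\paragraph{Maintaining Edges.}
A vertex $v$ causes at most $L$ pivot edges. It causes ball edges in at most $b$ stages for
each of the $L$ scales, by Fact~\ref{fact:radii}(iii), and at most $b$ of them in each such
stage. We insert both kinds in constant time per edge, since $r(v)$ and $B(v)$ change only
when $v$ is refreshed.

Each edge of $H$ is projected at most once. If this does not happen on arrival, the edge
waits at both endpoints in a bucket for its weight. When $r(x)$ drops, we project all edges
in the buckets of $x$ for weights at least $r(x)$, and remove them from both endpoints. This
takes constant time per edge and $O(L)$ time per change of a radius.

Altogether $H'$ receives at most $M+N(L+b^2L)\le M+2Nb^2L$ edges. Their weights are powers of
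two, and they are at most $16bU$ because finite radii are at most $bU$. This proves
Theorem~\ref{thm:level}.\qed

\paragraph{Stacking the Levels.}
Let $L=\lceil\gamma\log(nW)\rceil$ for a sufficiently large constant $\gamma$. For $i\ge0$, put
\[
 \beta_i=2^{(6/5)^i}\qquad\text{and}\qquad
 b_i=L\cdot2^{\lceil(6/5)^i\rceil}\in[L\beta_i,2L\beta_i].
\]
Summing the exponents gives $\prod_{j<i}\beta_j=\beta_i^5/32$. Let $k$ be the least index with
$\beta_k^6\ge32n$. Then $k\ge1$ and $\beta_k^5=\beta_{k-1}^6<32n$, so $(6/5)^k=O(\log n)$ and
$k=O(\log\log n)$.

Let $H_0$ be $G$ with all weights rounded up to powers of two. For $i=0,\dots,k$ we run
Theorem~\ref{thm:level} on $H_i$ with parameters $b_i$ and $L$, and for $i<k$ we let
$H_{i+1}=H_i'$. The edges that level $i$ produces are inserted into level $i+1$ one at a time.

\begin{lemma}\label{lem:hierarchy}
Condition \eqref{eq:pre} holds on every level, all radii in $H_k$ are infinite, and the total
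update time is $O(m\log\log n+nL^6)$.
\end{lemma}
\begin{proof}
By induction on $i$, the weights of $H_i$ are at most $U_i=2W\prod_{j<i}16b_j$. Here the step
from $i$ to $i+1$ needs \eqref{eq:pre} for $U_i$. This holds because $b_i\ge L$ and, for all
$i\le k$,
\[
 \log(b_iU_i)\le\log\Bigl(2W(32L)^{k+1}\prod_{j\le k}\beta_j\Bigr)
 =O(\log(nW)+\log\log n\cdot\log L),
\]
which is less than $L$ if $\gamma$ is large enough.

Let $N_i$ and $M_i$ be the number of vertices and the final number of edges of $H_i$. From
$N_{i+1}\le N_iL/b_i\le N_i/\beta_i$ we get $N_i\le32n/\beta_i^5$. In particular
$N_k\le\beta_k\le b_k$, so all radii in $H_k$ are infinite. Moreover,
\[
 M_{i+1}-M_i\le2N_ib_i^2L=O(nL^3/\beta_i)\qquad\text{and}\qquad
 N_ib_i^4L^2=O(nL^6/\beta_i).
\]
Since $\sum_i1/\beta_i=O(1)$, we have $M_i\le m+O(nL^3)$ on every level. The total time is
$\sum_{i\le k}O(M_i+N_ib_i^4L^2)=O(k(m+nL^3)+nL^6)=O(m\log\log n+nL^6)$.
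\end{proof}

\subsection{The Query Algorithm}

Write $r_i$, $B_i$, and $p_i$ for the radii, balls, and pivots in $H_i$. The oracle answers a
query with $\widetilde{\dist}(u,v)=\textsc{Query}(0,u,v)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\lIf{$u\in B_i(v)$}{\Return the stored value $\dist_{H_i}(u,v)$.}
\lIf{$r_i(u)=\infty$ or $r_i(v)=\infty$}{\Return $\infty$.}
\Return $4r_i(u)+\textsc{Query}(i+1,p_i(u),p_i(v))+4r_i(v)$.\;
\caption{$\textsc{Query}(i,u,v)$}\label{alg:query}
\end{algorithm}

\begin{lemma}\label{lem:query}
For $0\le i\le k$ and $u,v\in V(H_i)$, let $d=\dist_{H_i}(u,v)$. Then $\textsc{Query}(i,u,v)$
takes $O(k-i+1)$ time and returns a value between $d$ and $336^{k-i}d$.
\end{lemma}
\begin{proof}
Each call takes constant time apart from the recursion, and the third line is never reached
for $i=k$. This gives the time bound. For the value we use downward induction on $i$.

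The first line is exact. So is the second: if one of the two radii is infinite and $u,v$ are
connected, then their component has at most $b_i$ vertices and equals $B_i(v)$, so the first
line would have applied. It remains to consider the third line.

\emph{Lower bound.} By the induction hypothesis and Theorem~\ref{thm:stretch}, the recursive
call returns at least $\dist_{H_i}(p_i(u),p_i(v))$. The other two terms are at least
$\dist_{H_i}(u,p_i(u))$ and $\dist_{H_i}(v,p_i(v))$. The sum is therefore at least $d$.

\emph{Upper bound.} Assume $d<\infty$. Since $u\notin B_i(v)$, we have $r_i(v)\le d$. In $H_i$
this gives $R(v)\le2d$ and $r_i(u)\le R(v)+d\le3d$. By Theorem~\ref{thm:stretch},
$\dist_{H_{i+1}}(p_i(u),p_i(v))\le192d+128d=320d$. The returned value is thus at most
\[
 12d+336^{k-i-1}\cdot320d+4d\le336^{k-i}d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:hierarchy} gives the update time and Lemma~\ref{lem:query} the query time. Since
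$\dist_G\le\dist_{H_0}\le2\dist_G$, the estimate is never too small, and the stretch is at most
$2\cdot336^k$. This is $O(\log^{32}n)$ because $336<(6/5)^{32}$ and $(6/5)^k=O(\log n)$.
\end{proof}

\end{document}
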